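\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\K{\mathscr K}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\Y{\mathcal Y}
\def\h{\mathfrak h}
\def\q{\mathfrak q}
\def\Sm{\mathsf S}
\def\Lp{\mathsf L}
\def\Hs{\mathsf H}
\def\e{\mathop{\mathrm{e}}\nolimits}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-oscillation and continuity of the scattering matrix\\
at embedded thresholds: the optimal decay for quantum waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
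\maketitle

\begin{abstract}
We prove a compactness criterion which replaces resolvent expansions at embedded
thresholds. We use it to show that all potentials $|V|\le W$ in a straight quantum
waveguide have non-accumulating eigenvalues, and a scattering matrix continuous across
all thresholds, if and only if $-\frac{\d^2}{\d x^2}-W$ has finitely many negative
eigenvalues. The limits in the opening channels exist for all these potentials if and
only if $W$ has a finite first moment.
\end{abstract}

\section{Introduction}

Resolvent expansions, in the form given to them by A. Jensen and G. Nenciu \cite{JN01},
are now the usual tool for the study of thresholds. S. Richard and R. Tiedra de Aldecoa
\cite{RT16} adapted them to thresholds lying inside the continuous spectrum. For a
straight quantum waveguide and a bounded potential with bounded support, they proved
that the eigenvalues do not accumulate, that the scattering matrix is continuous at
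each threshold between channels which are already open, and that it has a limit from
the right in the channels which open. They also remarked that a sufficiently fast decay
could replace the condition on the support. Their method was later applied to periodic
models in a half-space \cite{NRT,RT14}. One-sided limits of the scattering matrix were
obtained in \cite{PP19} for general elliptic problems whose coefficients stabilize
exponentially, and embedded two-cluster thresholds of $N$-body operators are analysed in
\cite{SW} by a reduction to an effective one-body problem. For axially analytic
cylindrical ends with arbitrarily slow stabilization, it is shown in \cite{Kal} that
eigenvalues can accumulate only at thresholds and only from below. To our knowledge,
continuity under the sole assumption of a finite first moment is known only when all the
channels open at the same energy \cite{AKW11,Kla88}. It is hard to reach this assumption
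with an expansion, since each new term requires more moments of the potential.

This paper has two purposes: to give a substitute for the expansions, and to find the
exact decay under which the three conclusions of \cite{RT16} hold. The substitute is
presented in Section \ref{Sec_comp}. We attach to a threshold a space of functions which
have finite energy in the threshold channels and are asymptotic to free waves in the
open channels. We then show that approximate solutions with energy bounded from above
are bounded in this space, up to the addition of threshold resonances and
eigenfunctions. As a consequence, their outgoing amplitudes converge (see Proposition
\ref{Prop_comp}).

In Section \ref{Sec_wave}, we apply this criterion to a waveguide $\Sigma\times\R$ and to
the class of all potentials satisfying $|V(\omega,x)|\le W(x)$, with $W$ bounded and
integrable. Theorem \ref{Thm_main} states that the first two conclusions of \cite{RT16}
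hold throughout this class if and only if $-\frac{\d^2}{\d x^2}-W$ has finitely many
negative eigenvalues, and that all three hold if and only if
$\int|x|\,W(x)\,\d x<\infty$. For $W(x)=c\,(1+x^2)^{-s/2}$ with $c>0$ and $s>1$, the first
two conclusions therefore hold exactly when $s>2$, or $s=2$ and $c\le1/4$, and all three
hold exactly when $s>2$.

For individual potentials we prove more. The absence of accumulation and the limits from
the left hold for every short-range potential with a suitable \emph{lower} bound, such as
$V\ge-1/(4x^2)$ for large $|x|$ (Corollary \ref{Cor_acc} and Proposition
\ref{Prop_thr}(a)). Continuity across the thresholds also holds if
$-c/x^2\le V\le C/x^2$ for large $|x|$, with $c<1/4$ and $C$ arbitrary (Proposition
\ref{Prop_thr}(b)). When the first moment is finite, the limit in the opening channels is
an explicit reflection (Proposition \ref{Prop_new}), which extends formulas of
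\cite{AKW11,Kla88} to embedded thresholds.

Some of the tools are classical. The energy space comes from the ground state
representation, as in the criticality theory of Schr\"odinger operators \cite{PT06}. The
combination of exponential decay, compactness and orthogonality in Lemma \ref{Lem_above}
goes back to P. Perry \cite{Per84}, and was used for cylindrical ends in \cite{Kal}. We
note finally that threshold resonances and threshold eigenvalues are allowed everywhere
in the paper, and that we do not extend the resolvent expansions of \cite{RT16}
themselves.

\section{Compactness criterion}\label{Sec_comp}

In this section, $\h$ is a Hilbert space with norm $|\cdot|$, scalar product
$(\cdot,\cdot)$ linear in the second argument, and orthonormal basis $\{f_n\}_{n\ge1}$.
We fix real numbers $\lambda_1\le\lambda_2\le\cdots$ tending to $+\infty$ and call the
elements of $\tau:=\{\lambda_n\}_{n\ge1}$ thresholds. The norm of
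$\Lp^p:=\Lp^p(\R;\h)$ is written $\|\cdot\|_p$, or $\|\cdot\|$ if $p=2$. We set
$\psi_n:=(f_n,\psi)$ and $\langle x\rangle:=(1+x^2)^{1/2}$, and
$\langle\psi,\widetilde\psi\rangle:=\int(\psi,\widetilde\psi)\,\d x$ whenever the
integrand is integrable. The letter $C$ stands for various constants.

A \emph{weight} is a non-negative element of $\Lp^1(\R)\cap\Lp^\infty(\R)$. Let
$x\mapsto V(x)\in\B(\h)$ be a strongly measurable family of self-adjoint operators such
that $\nu(x):=\|V(x)\|_{\B(\h)}$ is a weight. We put
$$
(H_0\psi)_n:=-\psi_n''+\lambda_n\psi_n\qquad\hbox{and}\qquad H:=H_0+V,
$$
with derivatives in the sense of distributions. A \emph{solution at energy $\mu$} is a
locally bounded function $\psi$ with $(H-\mu)\psi=0$.

\subsection{Amplitudes}

Take $\mu\in\R$, $\psi\in\Lp^\infty$ and $F\in\Lp^1$ with $(H_0-\mu)\psi=-F$, and set
$k_n:=|\mu-\lambda_n|^{1/2}$. If $\lambda_n<\mu$ (open channel), there are unique numbers
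$a_{n\sigma},b_{n\sigma}$, $\sigma\in\{+,-\}$, such that for $r\ge0$
\begin{equation}\label{eq_open}
\psi_n(\sigma r)=k_n^{-1/2}\big(a_{n\sigma}\e^{-ik_nr}+b_{n\sigma}\e^{ik_nr}\big)
+\int_r^\infty\frac{\sin\big(k_n(t-r)\big)}{k_n}\,F_n(\sigma t)\,\d t.
\end{equation}
We call the vectors $a=(a_{n\sigma})$ and $b=(b_{n\sigma})$ the incoming and outgoing
amplitudes of $\psi$. If $\lambda_n>\mu$ (closed channel), then
\begin{equation}\label{eq_closed}
\psi_n(x)=-\frac1{2k_n}\int_\R\e^{-k_n|x-y|}F_n(y)\,\d y.
\end{equation}
In particular, $\psi$ is of class $C^1$. Suppose now that $\psi_n=0$ whenever
$\lambda_n=\mu$. Then
\begin{equation}\label{eq_LS}
\psi=\psi^{\rm in}_a-R_0(\mu)F,\qquad
\psi^{\rm in}_a(x):=\sum_{\lambda_n<\mu}\sum_\sigma
k_n^{-1/2}a_{n\sigma}\e^{-i\sigma k_nx}f_n,
\end{equation}
where $R_0(\mu)$ has the kernel $\frac i{2k_n}\e^{ik_n|x-y|}$ in the open channels and
$\frac1{2k_n}\e^{-k_n|x-y|}$ in the closed ones. It follows that
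\begin{equation}\label{eq_bound}
\|\psi\|_\infty+\|\psi'\|_\infty+|b|\le C_\mu\big(|a|+\|F\|_1\big).
\end{equation}
For two such functions, an integration by parts in each channel gives
\begin{equation}\label{eq_Green}
\big\langle\psi,(H_0-\mu)\widetilde\psi\big\rangle
-\big\langle(H_0-\mu)\psi,\widetilde\psi\big\rangle
=2i\big((a,\widetilde a)-(b,\widetilde b)\big).
\end{equation}
So, $|a|=|b|$ for every bounded solution at an energy $\mu\notin\tau$. In the same way,
bounded solutions $c$ and $\psi$ at energies $\lambda$ and $\mu$ satisfy
\begin{equation}\label{eq_Wr}
(\mu-\lambda)\int_{-X}^X(c,\psi)\,\d x=\big[(c',\psi)-(c,\psi')\big]_{-X}^X,\quad X>0.
\end{equation}

\begin{Lemma}\label{Lem_AA}
If the sequences $\mu_j$, $\|\psi_j\|_\infty$ and $\|(H_0-\mu_j)\psi_j\|_1$ are bounded,
then a subsequence of $(\psi_j)$ converges locally uniformly.
\end{Lemma}

\begin{proof}
By \eqref{eq_closed}, the channels $n\ge m$ contribute at most $C\lambda_m^{-1/2}$ to
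$\|\psi_j\|_\infty$ when $m$ is large. In each of the other channels the second
derivatives are bounded in $\Lp^1_{\rm loc}$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Energy space at a threshold}

A weight $W$ is \emph{non-oscillatory} if the operator $-\frac{\d^2}{\d x^2}-W$ in
$\Lp^2(\R)$ has finitely many negative eigenvalues. By Sturm's theory (see
\cite[Chap.~XI]{Har} and \cite[Chap.~14]{Wei}), this holds if and only if there is
$R_0\ge1$ such that
\begin{equation}\label{eq_Hardy}
\int_\R W|\eta|^2\le\int_\R|\eta'|^2
\quad\hbox{for all $\eta\in\Hs^1(\R)$ vanishing on $[-R_0,R_0]$,}
\end{equation}
and if and only if $-p''=Wp$ has positive solutions near $+\infty$ and near $-\infty$.
Each of the conditions $W\le1/(4x^2)$ for large $|x|$ and $\int|x|\,W<\infty$ is
sufficient. We shall also meet the condition
\begin{equation}\label{eq_log}
\int_s^txW(\pm x)\,\d x\le\gamma\log(t/s)+C,\quad1\le s\le t.
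\end{equation}
A dyadic decomposition shows that it holds for some $\gamma$ if and only if
$\int_{|x|>r}W=\O(1/r)$.

\begin{Lemma}\label{Lem_log}
A non-oscillatory weight satisfies \eqref{eq_log} with $\gamma=1/4$.
\end{Lemma}

\begin{proof}
We may assume that $s\ge2R_0$. Let $\eta$ be the continuous function which equals
$\sqrt x$ on $[s,t]$, vanishes outside $[s/2,2t]$ and is affine on the two remaining
intervals. Then $\int|\eta'|^2=\frac14\log(t/s)+3$, and \eqref{eq_Hardy} applied to
$\eta(\pm x)$ gives the claim.
\end{proof}

For the rest of this section, we fix $\lambda\in\tau$ and assume that $V(x)\ge-W(x)$ with
$W$ non-oscillatory. Let $\P$ be the orthogonal projection on the span of
$\{f_n\mid\lambda_n=\lambda\}$, and let $\P^\bot:=1-\P$. After increasing $R_0$, we can
choose a positive function $p$ on $\R$, with $p''$ locally bounded, such that $-p''=Wp$
for $|x|\ge R_0$. We write
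$$
\widetilde V:=V-p''/p=U+V_0,\qquad U:=(V+W)\,1_{\{|x|\ge R_0\}}\ge0,
$$
so that $V_0$ is bounded and supported in $[-R_0,R_0]$. For functions with values in the
finite-dimensional space $\P\h$, we set
\begin{align*}
q(\eta,\phi)&:=\int_\R p^2\big((\eta/p)',(\phi/p)'\big)\,\d x
+\langle\eta,\widetilde V\phi\rangle,\\
\|\phi\|_\E^2&:=\int_\R p^2\big|(\phi/p)'\big|^2\,\d x+\|U^{1/2}\phi\|^2+|\phi(0)|^2.
\end{align*}
The functions $\phi\in\Hs^1_{\rm loc}$ with $\|\phi\|_\E<\infty$ form a Hilbert space
continuously embedded in $\Hs^1_{\rm loc}$. We let $\E$ be the closure in this space of
the compactly supported functions. An integration by parts shows that
$q(\eta,\phi)=\langle\eta',\phi'\rangle+\langle\eta,V\phi\rangle$ if $\eta$ or $\phi$ has
compact support. Thus $\Hs^1(\R;\P\h)\subset\E$, and the same formula holds on this
subspace.

The functions $V\phi$, $\phi\in\E$, need not be integrable. However, $p''/p$ is a scalar,
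and so $\P^\bot V\phi=\P^\bot\widetilde V\phi$. Since $U\ge0$, the Cauchy--Schwarz
inequality gives for $R\ge R_0$
\begin{equation}\label{eq_CS}
\int_{|x|>R}|\widetilde V\phi|\,\d x
\le\varepsilon_R^{1/2}\big\|1_{\{|x|>R\}}U^{1/2}\phi\big\|,
\qquad\varepsilon_R:=\int_{|x|>R}(\nu+W)\,\d x.
\end{equation}
It is through this estimate that a lower bound on $V$ controls the coupling of the
threshold channels to the other channels.

Let $\Y$ be the Banach space of functions $\xi\in\Lp^\infty(\R;\P^\bot\h)$ with
$(H_0-\lambda)\xi\in\Lp^1$, normed by $\|\xi\|_\infty+\|(H_0-\lambda)\xi\|_1$, and let
$\D:=\E\oplus\Y$. For $\Psi=\phi+\xi\in\D$, we denote by $a(\Psi)$ and $b(\Psi)$ the
amplitudes of $\xi$. By \eqref{eq_CS}, the function $\P^\bot(H-\lambda)\Psi$ belongs to
$\Lp^1$, and the form
$$
\q(\Psi_1,\Psi_2):=q(\phi_1,\phi_2)+\langle\widetilde V\phi_1,\xi_2\rangle
+\big\langle\xi_1,\widetilde V\phi_2+(H_0-\lambda+V)\xi_2\big\rangle
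$$
is bounded on $\D$. One has $\q(\Psi_1,\Psi_2)=\langle\Psi_1,(H-\lambda)\Psi_2\rangle$ if
$\phi_2\in\Hs^2$ has compact support, and \eqref{eq_Green} gives
\begin{equation}\label{eq_sym}
\q(\Psi_1,\Psi_2)-\overline{\q(\Psi_2,\Psi_1)}
=2i\big\{\big(a(\Psi_1),a(\Psi_2)\big)-\big(b(\Psi_1),b(\Psi_2)\big)\big\}.
\end{equation}
If $\Psi\in\D$ is a solution at energy $\lambda$, then $\q(\cdot,\Psi)=0$, because the
compactly supported functions are dense in $\E$. Hence $|a(\Psi)|=|b(\Psi)|$. By
linearity, the outgoing amplitude of a solution in $\D$ is determined by its incoming
amplitude. Finally, let $\K$ be the closed subspace of solutions $c\in\D$ at energy
$\lambda$ with $a(c)=0$. In view of \eqref{eq_sym}, one has
\begin{equation}\label{eq_K}
b(c)=0\quad\hbox{and}\quad\q(\cdot,c)=\q(c,\cdot)=0\quad\hbox{for all }c\in\K.
\end{equation}

\begin{Proposition}\label{Prop_comp}
The space $\K$ is finite-dimensional. Let $(\Psi_j)$ be a sequence in $\D$ such that
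\begin{enumerate}
\item[(i)] $a(\Psi_j)$ converges to a vector $a$,
\item[(ii)] $\P^\bot(H-\lambda)\Psi_j\to0$ in $\Lp^1$ and $\P(H-\lambda)\Psi_j\to0$ as
distributions,
\item[(iii)] $\sup_j\re\q(\Psi_j,\Psi_j)<\infty$.
\end{enumerate}
Then $\dist_\D(\Psi_j,\K)$ is bounded and $\liminf_j\re\q(\Psi_j,\Psi_j)\ge0$. Moreover,
there is a solution $\Psi\in\D$ at energy $\lambda$ with $a(\Psi)=a$, and
$b(\Psi_j)\to b(\Psi)$.
\end{Proposition}

\begin{proof}
Consider first a bounded sequence $\Psi_j=\phi_j+\xi_j$ satisfying (i) and (ii). Along a
subsequence, $\phi_j$ converges weakly in $\E$, and thus locally uniformly, to some
$\phi$. By Lemma \ref{Lem_AA}, we can assume that $\xi_j$ converges locally uniformly as
well. Then $\P^\bot V\Psi_j$ converges in $\Lp^1$ by \eqref{eq_CS}, and so does
$(H_0-\lambda)\xi_j$ by (ii). It follows from (i) and \eqref{eq_bound} that $\xi_j$
converges in the norm of $\Y$ to some $\xi$. The function $\Psi:=\phi+\xi$ is a solution
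with $a(\Psi)=a$, and $b(\Psi_j)\to b(\Psi)$. Since $\q(\cdot,\Psi)=0$ and
$\q(\Psi,\Psi_j-\Psi)\to0$, we have along this subsequence
\begin{equation}\label{eq_defect}
\q(\Psi_j,\Psi_j)=\q(\Psi_j-\Psi,\Psi_j-\Psi)+o(1)=\|\phi_j-\phi\|_\E^2+o(1).
\end{equation}
For a bounded sequence in $\K$ the left-hand side vanishes, and the subsequence converges
in norm. Thus $\K$ is finite-dimensional.

Consider now a sequence satisfying (i)--(iii). By \eqref{eq_K}, neither the assumptions
nor the conclusions change if we add elements of $\K$ to the $\Psi_j$. So, we can assume
that $\|\Psi_j\|_\D\le2\dist_\D(\Psi_j,\K)$. Suppose that $\|\Psi_j\|_\D\to\infty$ along
a subsequence. The first step applies to $\Psi_j/\|\Psi_j\|_\D$ with $a=0$. By (iii) and
\eqref{eq_defect}, a further subsequence converges in norm to an element of $\K$. This is
impossible, since its distance to $\K$ is at least $1/2$. Therefore $(\Psi_j)$ is
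bounded, and the first step applies to each of its subsequences. As $b(\Psi)$ is
determined by $a$, all the claims follow.
\end{proof}

\section{Quantum waveguides}\label{Sec_wave}

We use the model of \cite{RT16}. Let $\Sigma\subset\R^{d-1}$, $d\ge2$, be bounded, open
and connected, and let $\h:=\Lp^2(\Sigma)$. The numbers $\lambda_n$ are the eigenvalues
of the Dirichlet Laplacian on $\Sigma$, and the $f_n$ are corresponding real
eigenfunctions. Recall that $\lambda_1<\lambda_2$ and that we can take $f_1>0$. The
operator $H_0$ in $\H:=\Lp^2(\Sigma\times\R)\simeq\Lp^2(\R;\h)$ is then the Dirichlet
Laplacian on $\Sigma\times\R$. Throughout this section, $V$ is a real measurable function
of $(\omega,x)\in\Sigma\times\R$ which is short-range, in the sense that
$$
\nu(x)=\|V(\cdot,x)\|_{\Lp^\infty(\Sigma)}\quad\hbox{is a weight.}
$$
We write $V=vuv$ with $v:=|V|^{1/2}$ and $u$ taking the values $\pm1$. For
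$\mu\notin\tau\cup\sigma_{\rm p}(H)$ and $\lambda_n,\lambda_{n'}<\mu$, the channel
scattering matrices of \cite[Sec.~3.3]{RT16} are the numbers
\begin{equation}\label{eq_S}
S(\mu;n,\sigma,n',\sigma'):=\delta_{n\sigma n'\sigma'}
-\frac{i\,\big\langle v\e^{i\sigma k_nx}f_n,
\big(u+vR_0(\mu)v\big)^{-1}v\e^{i\sigma'k_{n'}x}f_{n'}\big\rangle}{2\sqrt{k_nk_{n'}}}.
\end{equation}
This is the usual stationary formula for the pair $\{H_0,H\}$ (see \cite[Chap.~5]{Y}),
and we take it as a definition. The existence of the inverse is checked in Section
\ref{Sec_scat}. Our main result is the following.

\begin{Theorem}\label{Thm_main}
Let $W$ be a weight, and let $\mathscr V(W)$ be the set of real measurable potentials
with $|V(\omega,x)|\le W(x)$.
\begin{enumerate}
\item[(A)] The following statements are equivalent.
\begin{enumerate}
\item[(i)] $W$ is non-oscillatory.
\item[(ii)] For each $V\in\mathscr V(W)$, the eigenvalues of $H$, repeated according to
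multiplicity, have no finite accumulation point.
\item[(iii)] For each $V\in\mathscr V(W)$, each function $S(\cdot\,;n,\sigma,n',\sigma')$
extends continuously to the open half-line $(\max\{\lambda_n,\lambda_{n'}\},\infty)$.
\end{enumerate}
\item[(B)] The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\int_\R|x|\,W(x)\,\d x<\infty$.
\item[(ii)] For each $V\in\mathscr V(W)$, each function $S(\cdot\,;n,\sigma,n',\sigma')$
extends continuously to the closed half-line $[\max\{\lambda_n,\lambda_{n'}\},\infty)$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

The proof is completed at the end of Section \ref{Sec_opt}.

\subsection{A priori estimates at embedded thresholds or eigenvalues}

We begin with the energies which are away from the thresholds or just above one of them.
For a bounded solution at an energy $\mu\notin\tau$, we set
$$
N:=\sum_{\lambda_n<\mu}\sum_\sigma k_n^{-1/2}\big(|a_{n\sigma}|+|b_{n\sigma}|\big).
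$$

\begin{Lemma}\label{Lem_above}
At each energy $\mu\notin\tau$, the bounded solutions with $N=0$ decay exponentially and
form a finite-dimensional space. Furthermore, for each $\lambda\in\R$ there are
$\varepsilon,C>0$ with the following property. Let $0<|\mu-\lambda|<\varepsilon$, with
$\mu>\lambda$ if $\lambda\in\tau$, and let $\psi$ be a bounded solution at energy $\mu$.
\begin{enumerate}
\item[(a)] If $N=0$, then $\psi=0$.
\item[(b)] If $\lambda\notin\tau$ or if $\int|x|\,\nu<\infty$, then
$\|\psi\|_\infty\le CN$.
\item[(c)] If $\lambda\in\tau$, $\mu=\lambda+k^2$ with $k>0$, and $\nu$ satisfies
\eqref{eq_log}, then
$$
|\psi(x)|\le CN\big(1+(k\langle x\rangle)^{-3\gamma/2}\big),\quad x\in\R.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\delta>0$ such that $k_n\ge2\delta$ in the closed channels for all the energies
considered. Let $k$ be the smallest $k_n$ among the open channels, or $k:=1$ if there is
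none. Put $m:=|\psi|$, $M:=\|\psi\|_\infty$ and $e(x):=\e^{-\delta|x|}$. We work on the
positive half-line, the negative one being treated in the same way. For $x\ge R\ge1$, the
equations \eqref{eq_open} and \eqref{eq_closed} give $m\le N+C_RMe+\mathsf Km$, with
$$
(\mathsf Km)(x):=\int_x^\infty\min\{y-x,1/k\}\,\nu(y)m(y)\,\d y
+\frac1{4\delta}\int_R^\infty\e^{-2\delta|x-y|}\nu(y)m(y)\,\d y.
$$
We use the following comparison principle on $[R,\infty)$, which is obtained by
considering $\sup(m/\varpi)$. If $\varpi>0$, $m/\varpi$ is bounded,
$\mathsf K\varpi\le\frac56\varpi$ and $m\le\varpi+\mathsf Km$, then $m\le6\varpi$.

One has $\mathsf Ke\le C\delta^{-1}\big(\int_R^\infty\nu\big)e$. So,
$\mathsf Ke\le\frac56e$ for all $R$ larger than a number independent of $\mu$. Suppose
that $N=0$. For fixed $\mu$ and $R$ large, one also has $\mathsf K1\le\frac56$. Taking
$\varpi=t+C_RMe$ and letting $t\searrow0$, we find that $m/e$ is bounded. We can then take
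$\varpi=C_RMe$ with $R$ independent of $\mu$, and get $m\le CMe$. Together with Lemma
\ref{Lem_AA}, this proves the first claim.

In case (b), the function $g:=1$ satisfies $\mathsf Kg\le\frac56g$ with $R$ independent
of $\mu$. In case (c), we take
$$
g(x):=\exp\Big(\frac32\int_x^\infty\min\{y,1/k\}\,\nu(y)\,\d y\Big).
$$
The first term of $\mathsf Kg$ is at most $\frac23(g-1)$. By \eqref{eq_log}, one has
$g(y)\le C(1+|x-y|)^{3\gamma/2}g(x)$ for $x,y\ge1$, and so the second term is at most
$C\big(\int_R^\infty\nu\big)g$. Thus $\mathsf Kg\le\frac56g$ with $R$ independent of
$\mu$. Furthermore, \eqref{eq_log} and $\int_{1/k}^\infty\nu\le Ck$ imply that $g\le CG$,
where $G(x):=1+(k\langle x\rangle)^{-3\gamma/2}$. Set $G:=1$ in the cases (a) and (b). The
comparison principle with $\varpi=Ng+C_RMe$ (or the preceding paragraph if $N=0$) gives in
all three cases
\begin{equation}\label{eq_two}
m\le CNG+CMe\quad\hbox{on }\R.
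\end{equation}

Since $G(0)e\le CG$, it remains to show that $M\le CNG(0)$ for $\mu$ near $\lambda$. If
not, there are solutions $\psi_j$ at energies $\mu_j\to\lambda$, $\mu_j\ne\lambda$, with
$M_j=1$ and $N_jG_j(0)\to0$. By \eqref{eq_two} and Lemma \ref{Lem_AA}, a subsequence
converges uniformly to a solution $c$ at energy $\lambda$, with $\|c\|_\infty=1$ and
$|c|\le Ce$. The equation implies that $c'$ also tends to $0$ at infinity, and so
\eqref{eq_Wr} gives $\langle c,\psi_j\rangle=0$. Letting $j\to\infty$, we get $c=0$, a
contradiction.
\end{proof}

We next turn solutions at energies close to a threshold into approximate solutions at the
threshold. Until the end of this subsection, $\lambda\in\tau$ and $V\ge-W$ with $W$
non-oscillatory. The number $\delta>0$ is such that $k_n\ge2\delta$ if
$\lambda_n\ne\lambda$ and $\mu$ is near $\lambda$. For $k>0$ small, we set
$$
X:=k^{-1}\quad\hbox{if }\mu=\lambda+k^2,\qquad
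X:=k^{-3/2}\quad\hbox{if }\mu=\lambda-k^2.
$$
Let $\chi(x):=\chi_0(x/X)$, where $\chi_0:\R\to[0,1]$ is smooth, equal to $1$ on $[-1,1]$
and supported in $[-2,2]$. Given a bounded solution $\psi$ at energy $\mu$, we write
$\phi:=\P\psi$ and $\xi:=\P^\bot\psi$, and we denote by $a^{\rm o},b^{\rm o}$ its
amplitudes in the \emph{old} channels, those with $\lambda_n<\lambda$. Let $w$ be the free
wave at energy $\lambda$ with these amplitudes. That is, in the old channels $w_n$ is
given by the first term of \eqref{eq_open} with $k_n=(\lambda-\lambda_n)^{1/2}$, and
$w_n:=0$ in the other channels. We define
\begin{gather*}
\Psi:=\chi\psi+(1-\chi)w,\qquad A:=|a^{\rm o}|+|b^{\rm o}|+k\|\chi\psi\|,\\
T:=\int_{|x|>X/2}\big(|\P^\bot V\phi|+\nu|\xi|\big)\,\d x.
\end{gather*}
Then $\Psi\in\D$, $a(\Psi)=a^{\rm o}$, $b(\Psi)=b^{\rm o}$, and
\begin{equation}\label{eq_error}
(H-\lambda)\Psi=(\mu-\lambda)\chi\psi+(1-\chi)Vw-2\chi'(\psi-w)'-\chi''(\psi-w).
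\end{equation}

\begin{Lemma}\label{Lem_cut}
Consider a sequence of bounded solutions at energies $\mu\to\lambda$ along which $A$ is
bounded and $T\to0$. Then the functions $\Psi$ satisfy condition (ii) of Proposition
\ref{Prop_comp}, and
$$
\re\q(\Psi,\Psi)=(\mu-\lambda)\|\chi\psi\|^2+\|\chi'\phi\|^2+o(1).
$$
\end{Lemma}

\begin{proof}
We have $\int_{|y|\le X/2}|V\psi|\le\|\nu\|_{\Lp^2(\R)}\|\chi\psi\|\le C/k$. So,
\eqref{eq_open} and \eqref{eq_closed} give for $X\le|x|\le2X$
\begin{equation}\label{eq_match}
|\xi-w|+|\xi'-w'|\le C\big(k^2X+T+k^{-1}\e^{-\delta X}\big)=o(1).
\end{equation}
By \eqref{eq_error}, it follows that $\P^\bot(H-\lambda)\Psi=(\mu-\lambda)\chi\xi+F$, with
$F$ supported in $\{|x|\ge X\}$ and $\|F\|_1\to0$. Also,
$k^2\|\chi\xi\|_1\le2kX^{1/2}A\to0$. On $(-X,X)$, the function $\P(H-\lambda)\Psi$ equals
$(\mu-\lambda)\phi$, and its $\Lp^2$-norm is at most $kA$. This proves (ii).

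By \eqref{eq_match}, the functions $\P^\bot\Psi$ and $\chi\xi$ are uniformly bounded on
$\{|x|\ge X\}$. Hence
$$
\big\langle\P^\bot\Psi,(H-\lambda)\Psi\big\rangle
=(\mu-\lambda)\|\chi\xi\|^2+\O(k^2X)+\O(\|F\|_1).
$$
In the threshold channels, an integration by parts gives
$$
\re\big\langle\chi\phi,(H-\lambda)\Psi\big\rangle
=(\mu-\lambda)\|\chi\phi\|^2+\|\chi'\phi\|^2
+\re\big\langle\chi(1-\chi)\P^\bot V\phi,w\big\rangle,
$$
and the last term is $\O(T)$. The claim follows by adding the two equalities.
\end{proof}

Below the threshold, the quantity $A$ controls the tails.

\begin{Lemma}\label{Lem_below}
For bounded solutions at energy $\mu=\lambda-k^2$, one has $T+\|\chi'\phi\|\le o(1)A$ as
$k\to0$, where $o(1)$ does not depend on the solution. For $k$ small, $A=0$ implies that
$\psi=0$.
\end{Lemma}

\begin{proof}
Take $R\ge R_0$ with $\varepsilon_R\le1$, and $k$ so small that $X\ge4R$. Let $\theta$ be
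the continuous function which equals $0$ for $|x|\le R$, equals $1$ for $|x|\ge X/2$ and is
affine in between. Thus $|\theta'|\le4/X\le4k$. Since
$-\phi''+k^2\phi=-\P V\psi\in\Lp^1\cap\Lp^\infty$, we have $\phi\in\Hs^2$. So, the
quantities
\begin{gather*}
I:=\int_\R\theta\big(|\P^\bot V\phi|+\nu|\xi|\big)\,\d x,\qquad Z:=\|\theta\xi\|_\infty,\\
E:=\big(k^2\|\theta\phi\|^2+\|U^{1/2}\theta\phi\|^2\big)^{1/2}
\end{gather*}
are finite. We relate them by three inequalities, with constants independent of $R$ and
$k$.

First, \eqref{eq_CS} gives $I\le\varepsilon_R^{1/2}(E+Z)$. Second, we multiply
\eqref{eq_open} and \eqref{eq_closed} by $\theta$, for $\lambda_n\ne\lambda$. In
\eqref{eq_open} we use that $\theta$ is non-decreasing in $|x|$. In \eqref{eq_closed} we
use that $\theta(x)\le\theta(y)+4k|x-y|\,1_{\{|y|\le X/2\}}$. This gives
$$
Z\le C\Big(|a^{\rm o}|+|b^{\rm o}|+I+k\int_{|y|\le X/2}|V\psi|\,\d y\Big)\le C(A+I).
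$$
Third, we pair the equation for $\phi$ with $\theta^2\phi$. Since $\theta V_0=0$, we get
$$
E^2\le q(\theta\phi,\theta\phi)+k^2\|\theta\phi\|^2
=\|\theta'\phi\|^2-\re\big\langle\theta\P^\bot V\phi,\theta\xi\big\rangle\le16A^2+IZ.
$$
It follows that $E+Z\le C(A+I)\le CA+C\varepsilon_R^{1/2}(E+Z)$. Fixing $R$ large enough,
we obtain $E+Z\le CA$. Therefore,
$$
T\le\varepsilon_{X/2}^{1/2}(E+Z)=o(1)A
\qquad\hbox{and}\qquad
\|\chi'\phi\|\le C(kX)^{-1}E\le Ck^{1/2}A.
$$
If $A=0$, then $\chi\psi=0$ and $\theta\psi=0$, and so $\psi=0$.
\end{proof}

\begin{Proposition}\label{Prop_below}
There are $\varepsilon,C>0$ such that $A\le C|a^{\rm o}|$ for all bounded solutions at
energies $\mu\in(\lambda-\varepsilon,\lambda)$.
\end{Proposition}

\begin{proof}
If not, there is a sequence of solutions at energies $\mu\nearrow\lambda$ with $A=1$ and
$|b^{\rm o}|=|a^{\rm o}|\to0$. Then $k\|\chi\psi\|\to1$. By Lemmas \ref{Lem_cut} and
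\ref{Lem_below}, the functions $\Psi$ satisfy the assumptions of Proposition
\ref{Prop_comp} and $\re\q(\Psi,\Psi)\to-1$. This contradicts that proposition.
\end{proof}

\begin{Corollary}\label{Cor_acc}
Suppose that $V$ is short-range and that $V\ge-W$ with $W$ non-oscillatory. Then the
eigenvalues of $H$, repeated according to multiplicity, have no finite accumulation point.
\end{Corollary}

\begin{proof}
An eigenfunction belongs to $\Hs^2(\R;\h)$, and so it is a bounded solution with vanishing
amplitudes. Lemma \ref{Lem_above}(a) excludes accumulation outside $\tau$, and from above
at points of $\tau$. Proposition \ref{Prop_below} and Lemma \ref{Lem_below} exclude
accumulation from below at points of $\tau$. The multiplicities are finite outside $\tau$
by Lemma \ref{Lem_above}. At a threshold, the eigenfunctions belong to the
finite-dimensional space $\K$.
\end{proof}

\subsection{Scattering theory and bounded solutions}\label{Sec_scat}

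We now express \eqref{eq_S} in terms of amplitudes. Here $V$ is only assumed to be
short-range, and $\mu\notin\tau$. Multiplication by $v$ is bounded from $\H$ to $\Lp^1$ and
from $\Lp^\infty$ to $\H$. Thus $vR_0(\mu)v$ is compact in $\H$, by Lemma \ref{Lem_AA} and
dominated convergence. By \eqref{eq_LS}, the formulas $\varphi=uv\psi$ and
$\psi=\psi^{\rm in}_a-R_0(\mu)v\varphi$ define a bijection between the bounded solutions
$\psi$ with incoming amplitude $a$ and the solutions $\varphi\in\H$ of
$$
\big(u+vR_0(\mu)v\big)\varphi=v\psi^{\rm in}_a.
$$
If $a=0$, then $b=0$, and $\psi\in\H$ by Lemma \ref{Lem_above}. So, for
$\mu\notin\tau\cup\sigma_{\rm p}(H)$, the operator $u+vR_0(\mu)v$ is invertible, and there
is exactly one bounded solution for each $a$. The formula $\Sm(\mu)a:=b$ then defines a
unitary matrix. Letting $x\to\sigma\infty$ in \eqref{eq_LS}, we find
$$
b_{n\sigma}=a_{n,-\sigma}
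-\tfrac i2\,k_n^{-1/2}\big\langle v\e^{i\sigma k_nx}f_n,\varphi\big\rangle.
$$
Therefore $S(\mu;n,\sigma,n',\sigma')$ is the entry of $\Sm(\mu)$ in the row $(n,\sigma)$
and the column $(n',-\sigma')$, and it is enough to study $\Sm(\mu)$.

\subsection{Continuity of the scattering matrix}

Away from the thresholds, and in particular at embedded eigenvalues, no further
assumption is needed.

\begin{Proposition}\label{Prop_eig}
If $V$ is short-range, then $\Sm$ extends continuously to
$(\lambda_1,\infty)\setminus\tau$. Every bounded solution at an energy $\lambda$ in this
set satisfies $b=\Sm(\lambda)a$.
\end{Proposition}

\begin{proof}
Fix $a$ and let $\mu\to\lambda$, $\mu\ne\lambda$. By Lemma \ref{Lem_above}, these $\mu$ are
eventually not eigenvalues, and the solutions with incoming amplitude $a$ are uniformly
bounded. Along a subsequence, they converge locally uniformly and $\Sm(\mu)a$ converges to
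a vector $b$. Passing to the limit in \eqref{eq_open}, we obtain a bounded solution at
energy $\lambda$ with amplitudes $a$ and $b$. The difference of two such solutions has
zero incoming amplitude, and thus zero outgoing amplitude. So, $b$ is determined by $a$.
\end{proof}

For $\mu$ slightly above a threshold $\lambda$, we split $\Sm(\mu)$ into the four blocks
$\Sm_{\rm oo}$, $\Sm_{\rm on}$, $\Sm_{\rm no}$, $\Sm_{\rm nn}$ corresponding to the old
channels and to the \emph{new} channels, those with $\lambda_n=\lambda$.

\begin{Proposition}\label{Prop_thr}
Suppose that $V$ is short-range and that $V\ge-W$ with $W$ non-oscillatory, and let
$\lambda\in\tau$.
\begin{enumerate}
\item[(a)] The limit $\Sm(\lambda):=\lim_{\mu\nearrow\lambda}\Sm(\mu)$ exists and is
unitary.
\item[(b)] Assume in addition one of the following conditions:
\begin{enumerate}
\item[(b.1)] $\nu$ is non-oscillatory,
\item[(b.2)] $(1+\epsilon)W$ is non-oscillatory for some $\epsilon>0$, and
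$\int_{|x|>r}\nu=\O(1/r)$.
\end{enumerate}
Then $\Sm_{\rm oo}(\mu)\to\Sm(\lambda)$, $\Sm_{\rm on}(\mu)\to0$ and
$\Sm_{\rm no}(\mu)\to0$ as $\mu\searrow\lambda$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Fix $a^{\rm o}$ and consider the corresponding solutions along a sequence
$\mu\nearrow\lambda$. By Proposition \ref{Prop_below}, $A$ is bounded. By Lemmas
\ref{Lem_cut} and \ref{Lem_below}, Proposition \ref{Prop_comp} applies to the functions
$\Psi$. So, $\Sm(\mu)a^{\rm o}$ converges to the outgoing amplitude of any solution in $\D$
with incoming amplitude $a^{\rm o}$. The limit matrix is unitary because each $\Sm(\mu)$
is.

(b) Consider a sequence $\mu=\lambda+k^2\to\lambda$, and the solutions $\psi$ whose
incoming amplitude is a fixed vector $a^{\rm o}$ in the old channels and $0$ in the new
ones. The unitarity of $\Sm(\mu)$ gives $N\le Ck^{-1/2}$. Under both conditions $\nu$
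satisfies \eqref{eq_log}, and Lemma \ref{Lem_above}(c) shows that for each $t>0$
\begin{equation}\label{eq_far}
|\psi(x)|\le C_tN\quad\hbox{if }|x|\ge tX.
\end{equation}
Since $X=1/k$ and $\int_{|x|>X/2}\nu\le Ck$, it follows that
\begin{equation}\label{eq_T}
T\le CkN\qquad\hbox{and}\qquad\|\chi'\phi\|^2\le CkN^2.
\end{equation}
We claim that $k\|\chi\psi\|$ is bounded. Once this is known, Lemma \ref{Lem_cut} and
Proposition \ref{Prop_comp} show that $b^{\rm o}=\Sm_{\rm oo}(\mu)a^{\rm o}$ has the same
limit as in (a). Since $\Sm(\mu)$ and $\Sm(\lambda)$ are unitary, the off-diagonal blocks
then tend to $0$.

Under (b.1), we can take $\gamma=1/4$ by Lemma \ref{Lem_log}. The claim follows from Lemma
\ref{Lem_above}(c), because
$$
k^2\|\chi\psi\|^2\le Ck\int_{-2/k}^{2/k}\big(1+(k\langle x\rangle)^{-3/4}\big)\,\d x\le C.
$$

Under (b.2), we first note that
\begin{equation}\label{eq_sqrt}
|\eta(x)|\le C\langle x\rangle^{1/2}\|\eta\|_\E,\quad\eta\in\E.
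\end{equation}
Indeed, if $\eta$ has compact support and vanishes on a fixed large interval, then
\eqref{eq_Hardy} for $(1+\epsilon)W$ gives
$\|\eta\|_\E^2=q(\eta,\eta)\ge\frac\epsilon{1+\epsilon}\|\eta'\|^2$. Using a fixed cutoff
function, the embedding $\E\subset\Hs^1_{\rm loc}$ and density, we get
$\|\eta'\|\le C\|\eta\|_\E$ on all of $\E$, which implies \eqref{eq_sqrt}.

Suppose now that $k\|\chi\psi\|\to\infty$ along a subsequence, and divide $\psi$ by this
number. Then $k\|\chi\psi\|=1$, while $a^{\rm o}$, $b^{\rm o}$ and $k^{1/2}N$ tend to $0$.
By \eqref{eq_T} and Lemma \ref{Lem_cut}, Proposition \ref{Prop_comp} applies and
$\re\q(\Psi,\Psi)\to1$. Thus there are $c\in\K$ such that $\Phi:=\Psi-c$ is bounded in
$\D$. With $\eta:=\P\Phi$, we infer from \eqref{eq_K}, condition (ii) and \eqref{eq_error}
that
$$
\q(\Psi,\Psi)=\q(\Phi,\Psi)
=\big\langle\eta,k^2\chi\phi+(1-\chi)Vw-2\chi'\phi'-\chi''\phi\big\rangle+o(1).
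$$
The term containing $w$ tends to $0$ by \eqref{eq_CS}. For $X\le|x|\le2X$, the relations
\eqref{eq_far} and \eqref{eq_open} give $|\phi|\le CN$ and $|\phi'|\le CkN$. So, by
\eqref{eq_sqrt}, the terms containing $\chi'$ and $\chi''$ are $\O(k^{1/2}N)$. In the first
term, we use the Cauchy--Schwarz inequality for $|x|\le tX$ and \eqref{eq_far} for
$|x|\ge tX$, and obtain
$$
k^2\big|\langle\eta,\chi\phi\rangle\big|\le C(t+k)+C_tk^{1/2}N.
$$
Thus $1\le Ct$ for all $t\in(0,1)$, which is absurd. This proves the claim.
\end{proof}

It remains to treat the block $\Sm_{\rm nn}$. Assume that $\int|x|\,\nu<\infty$. If $c$ is
a bounded solution at energy $\lambda\in\tau$, then $(\P c)''=\P Vc$, and there are vectors
$\ell_\pm(c)\in\P\h$ such that
\begin{equation}\label{eq_ell}
\P c(\sigma r)=\ell_\sigma(c)+\int_r^\infty(t-r)\,(\P Vc)(\sigma t)\,\d t,\quad r\ge0.
\end{equation}
Let $\mathcal R$ be the space of the pairs $\ell(c):=\big(\ell_+(c),\ell_-(c)\big)$, where
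$c$ runs over the bounded solutions at energy $\lambda$ whose amplitudes in the old
channels vanish. We identify $\P\h\oplus\P\h$ with the space of amplitudes in the new
channels, and denote by $\Pi$ the orthogonal projection on $\mathcal R$.

\begin{Proposition}\label{Prop_new}
If $\int|x|\,\nu<\infty$ and $\lambda\in\tau$, then $\Sm_{\rm nn}(\mu)\to2\Pi-1$ as
$\mu\searrow\lambda$.
\end{Proposition}

\begin{proof}
Fix $\alpha\in\P\h\oplus\P\h$. Let $\psi$ be the solution at energy $\mu=\lambda+k^2$ with
incoming amplitude $k^{1/2}\alpha$ in the new channels and $0$ in the old ones, and set
$\beta:=\Sm_{\rm nn}(\mu)\alpha$. By unitarity, $|\beta|\le|\alpha|$ and
$|b^{\rm o}|\le k^{1/2}|\alpha|$. So $N$ is bounded. By Lemma \ref{Lem_above}(b) and the
formulas \eqref{eq_open} and \eqref{eq_closed}, $\psi$ and $\psi'$ are uniformly bounded.
Take a sequence $k\to0$ along which $\beta\to\beta_0$ and $\psi$ converges locally
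uniformly. Dominated convergence in \eqref{eq_open} shows that the limit has vanishing
amplitudes in the old channels and satisfies \eqref{eq_ell} with $\ell=\alpha+\beta_0$.
Hence $\alpha+\beta_0\in\mathcal R$.

Now let $c$ be one of the solutions defining $\mathcal R$, and apply \eqref{eq_Wr} with
$X=t/k$ and $t>0$ fixed. The left-hand side is at most $Ctk$ in modulus. Since
$\int_{|x|>X/2}\nu=o(k)$, the formulas \eqref{eq_open}, \eqref{eq_closed} and
\eqref{eq_ell} give at the point $\sigma X$
\begin{gather*}
|c'|+|\P^\bot c|=o(k),\qquad\P c=\ell_\sigma(c)+o(1),\\
\sigma\P\psi'=ik\big(\beta_\sigma\e^{it}-\alpha_\sigma\e^{-it}\big)+o(k).
\end{gather*}
Dividing by $k$ and passing to the limit, we get
$\big|\big(\ell(c),\beta_0\e^{it}-\alpha\e^{-it}\big)\big|\le Ct$. Letting $t\to0$, we see
that $\beta_0-\alpha$ is orthogonal to $\mathcal R$. Therefore $2\Pi\alpha=\alpha+\beta_0$,
which determines $\beta_0$.
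\end{proof}

\subsection{Optimality of the assumptions}\label{Sec_opt}

We finally construct the counterexamples required for the converse implications in
Theorem \ref{Thm_main}.

\begin{Proposition}\label{Prop_opt1}
If the weight $W$ is not non-oscillatory, there is $V\in\mathscr V(W)$ such that
$S(\mu;1,\sigma,1,-\sigma)$ has no limit as $\mu\nearrow\lambda_2$, for some $\sigma$.
\end{Proposition}

\begin{proof}
After a reflection, we can assume that \eqref{eq_Hardy} fails on $(R_0,\infty)$ for every
$R_0$. Set $\lambda:=\lambda_2$ and let $\lambda^+$ be the next larger threshold. Choose a
bounded set $J_0\subset\R$ of positive measure on which $W\ge\epsilon_0>0$. Then choose $R$
with $J_0\subset(-R,R)$ and $\big(\int_R^\infty W\big)^2<\lambda^+-\lambda$. The operator
$h:=-\frac{\d^2}{\d x^2}-W1_{(R,\infty)}$ satisfies $h\ge-\big(\int_R^\infty W\big)^2$, and
it has infinitely many negative eigenvalues, which tend to $0$.

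For $\mu$ near $\lambda$, let $e_\mu$ be the solution of $he_\mu=k_1^2e_\mu$ which is
outgoing at $+\infty$ and equals $\e^{ik_1x}+\mathsf r_0(\mu)\e^{-ik_1x}$ for $x<R$. It
depends continuously on $\mu$. The zeros of $e_\lambda$ are isolated, and so there is
$J\subset J_0$ with $\int_Je_\lambda\ne0$. For $0<\epsilon\le\epsilon_0$, we set
$$
V:=-W1_{(R,\infty)}+\epsilon Y\in\mathscr V(W),\qquad
Y(\omega,x):=\sgn\big(f_2(\omega)\big)\,1_J(x).
$$
Let $B(\mu)$ be the compression to $\Lp^2\big(\Sigma\times(-R,R)\big)$ of the outgoing
resolvent of $H_0-W1_{(R,\infty)}$, which acts as $(h+\lambda_n-\mu-i0)^{-1}$ in the
channel $n$. Its kernel in the first channel is
$\frac i{2k_1}\e^{-ik_1\min\{x,y\}}e_\mu(\max\{x,y\})$. Hence, if $\mu<\lambda$ and
$\epsilon\|B(\mu)\|<1$, the reflection coefficient $\mathsf r(\mu):=S(\mu;1,-,1,+)$ of $H$
is
\begin{equation}\label{eq_Born}
\mathsf r(\mu)=\mathsf r_0(\mu)-\frac{i\epsilon}{2k_1}
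\big\langle f_1\overline{e_\mu},Y\big(1+\epsilon B(\mu)Y\big)^{-1}f_1e_\mu\big\rangle.
\end{equation}
The part of $B(\mu)$ in the channels with $\lambda_n\ne\lambda$ is norm continuous at
$\mu=\lambda$, by the choice of $R$. In the channels with $\lambda_n=\lambda$, and for
$\mu=\lambda-k^2$, the kernel of $B(\mu)$ is
$$
\rho(\mu)\e^{k(x+y)}-k^{-1}\e^{k\min\{x,y\}}\sinh\big(k\max\{x,y\}\big),
$$
where $\rho(\mu)$ is the value at $(0,0)$ of the kernel of $(h+k^2)^{-1}$. The
eigenfunctions of $h$ are exponentials for $x<R$, and so they do not vanish at $0$. Thus
$\rho(\mu)$ runs from $-\infty$ to $+\infty$ when $\mu-\lambda$ runs between two consecutive
eigenvalues of $h$. For $t\in\{0,1\}$, we can therefore choose a sequence
$\mu\nearrow\lambda$ along which $\rho(\mu)=t$. Along this sequence, $B(\mu)$ converges in
norm to $B_0+t\,\P\otimes|1\rangle\langle1|$, with $B_0$ independent of $t$. By
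\eqref{eq_Born}, for $\epsilon$ small, $\mathsf r(\mu)$ has a limit along each of the two
sequences, and these limits differ by
$$
\frac{i\epsilon^2}{2\sqrt{\lambda-\lambda_1}}\Big(\int_Je_\lambda\Big)^2
\sum_{\lambda_n=\lambda}\Big(\int_\Sigma\sgn(f_2)f_1f_n\Big)^2+\O(\epsilon^3).
$$
The sum is at least $\big(\int_\Sigma f_1|f_2|\big)^2>0$. So, the two limits are different
when $\epsilon$ is small enough.
\end{proof}

\begin{Proposition}\label{Prop_opt2}
If the weight $W$ satisfies $\int|x|\,W=\infty$, there is $V\in\mathscr V(W)$ such that
$S(\mu;1,\sigma,1,\sigma)$ has no limit as $\mu\searrow\lambda_1$, for some $\sigma$.
\end{Proposition}

\begin{proof}
After a reflection, we can assume that $\int_0^\infty xW=\infty$. We use potentials which
depend on $x$ only. For these, $\mathsf t_V(k):=S(\lambda_1+k^2;1,+,1,+)$ is the
one-dimensional transmission coefficient, and it is continuous in $V\in\Lp^1(\R)$ for fixed
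$k>0$. If $V=c''/c$, where $c>0$ equals $1$ near $-\infty$ and a constant $z$ near
$+\infty$, then $\mathcal R=\C\,(z,1)$ at the threshold $\lambda_1$. Proposition
\ref{Prop_new} gives in this case $\mathsf t_V(0+)=2z/(1+z^2)$, which is $1$ for $z=1$ and
$4/5$ for $z=2$.

Given $R>0$, choose $R'>R$ with $\int_R^{R'}W\ge\int_{R'}^\infty W$, and then $R''>R'$ with
$\int_{R'}^{R''}(y-R')W(y)\,\d y\ge1$. Set $F:=sW1_{(R,R')}-W1_{(R',R'')}$, with
$s\in(0,1]$ such that $\int F=0$. The function $x\mapsto\int_{-\infty}^x(x-y)F(y)\,\d y$ is
non-decreasing, vanishes for $x\le R$, and equals a constant not smaller than $1$ for
$x\ge R''$. Dividing by this constant, we obtain a function $\Theta_R$ which increases from
$0$ to $1$ on $[R,R'']$ and satisfies $|\Theta_R''|\le W$.

We now define inductively functions $c_j$ with values in $[1,2]$, which equal $1$ near
$-\infty$ and alternately $1$ and $2$ near $+\infty$. We start with $c_0:=1$ and put
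$V_j:=c_j''/c_j$. Given $c_j$, choose a small $t_j\in(0,2^{-j})$ with
$|\mathsf t_{V_j}(t_j)-\mathsf t_{V_j}(0+)|<1/30$. Then choose $R_j$ beyond all the
intervals used before, and so large that any modification of $V_j$ on $(R_j,\infty)$ within
$\mathscr V(W)$ changes $\mathsf t_{V_j}(t_j)$ by less than $1/30$. Finally, set
$c_{j+1}:=c_j+(-1)^j\Theta_{R_j}$. The potentials $V_j$ belong to $\mathscr V(W)$, and so
does their pointwise limit $V$. The numbers $\mathsf t_V(t_j)$ lie alternately within
$1/15$ of $1$ and of $4/5$, and thus they do not converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
(A) If $W$ is non-oscillatory and $V\in\mathscr V(W)$, then $V\ge-W$, and $\nu\le W$ is
non-oscillatory. So (ii) follows from Corollary \ref{Cor_acc}, and (iii) follows from
Propositions \ref{Prop_eig} and \ref{Prop_thr}. If $W$ is not non-oscillatory, then (iii)
fails by Proposition \ref{Prop_opt1}. Statement (ii) fails for $V=-W$, since the sum of a
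threshold and of a negative eigenvalue of $-\frac{\d^2}{\d x^2}-W$ is then an eigenvalue of
$H$.

(B) If $\int|x|\,W<\infty$, then $W$ is non-oscillatory and (A) applies. The limit at the
point $\max\{\lambda_n,\lambda_{n'}\}$ exists by Proposition \ref{Prop_thr}(b) if
$\lambda_n\ne\lambda_{n'}$, and by Proposition \ref{Prop_new} if $\lambda_n=\lambda_{n'}$.
The converse follows from Proposition \ref{Prop_opt2}.
\end{proof}

\end{document}
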